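\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Full $R$-Transform and Subordination in Bi-Free Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an $R$-transform that linearizes bi-free additive convolution and determines every joint moment of the left and right operators. It needs no commutation or vanishing-moment hypothesis, allows amalgamation over a Banach algebra, and satisfies the functional equation of the partial $R$-transform with scalars replaced by triangular kernels. We deduce a subordination formula for Green's functions with arbitrarily many bands, valid off the real line for unbounded self-adjoint operators. Finally, we obtain a formula for the spectral distribution of $T_1+T_2+S_1+S_2$ for arbitrary bi-free pairs $(T_1,S_1)$ and $(T_2,S_2)$ of bounded self-adjoint operators.
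\end{abstract}

\maketitle

\section{Introduction}

Bi-free independence, introduced by Voiculescu in \cite{V2014}, describes the joint distribution of left and right operators on a reduced free product. It is linearized by the $(\ell,r)$-cumulants of \cite{MN,CNS1,CNS2}. In free probability, cumulants are effective largely because of the functional equation for the $R$-transform and its global form, subordination. In bi-free probability such analytic formulae have been available for only part of the distribution.

Voiculescu's partial $R$-transform \cite{V2016} treats the two-band moments $\varphi(T^nS^m)$ of a left operator $T$ and a right operator $S$. Skoufranis proved its functional equation combinatorially in \cite[Theorem 7.2.4]{S1} and extended it to the operator-valued setting in \cite[Theorem 5.6]{S2}. Its analytic theory was developed in \cite{HW}, a conditionally bi-free version in \cite{GS}, and subordination in \cite{BBGS}. All of these results concern two-band moments, which suffice when $T$ and $S$ commute but not in general. A second transform, \cite[Theorem 7.3.3]{S1}, concerns $\varphi((1-zT-wS)^{-1})$ and so involves every ordering of $T$ and $S$. However, it assumes $\varphi(T^n)=\varphi(S^n)=0$ for all $n\geq1$, which for self-adjoint operators and a state forces all joint moments to vanish. The complete moment-cumulant relation has been written as a formal fixed-point equation in a shuffle algebra \cite{DGG}, but we know of no analytic transform or subordination formula for it.

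This paper removes both restrictions of \cite{S1}: that left operators precede right operators, and that the marginal moments vanish. We attach a time to each operator and let the times decide how left and right operators are interleaved. The variables $z$ and $w$ then become triangular kernels. Time ordering goes back to Dyson and Feynman \cite{D,F}, and triangular $2\times2$ matrices were used for two-band moments in \cite{BBGS}. Our combinatorial step is the decomposition along the first mixed block from \cite{S1,S2}. The new point is that, once times are attached, this decomposition closes into an equation for all orderings at once. The remaining four sections are organized as follows.

Section \ref{sec:back} collects the facts about bi-free cumulants and free subordination that we use.

Section \ref{sec:R} constructs the transform. The main result, Theorem \ref{thm:main}, is the identity
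\[
M_T(a)+M_S(b)=M_T(a)M_S(b)M_{T,S}(a,b)^{-1}+C_{T,S}\big(M_T(a)a,M_S(b)b\big)
\]
for triangular kernels $a$ and $b$, with amalgamation over a Banach algebra. For $1\times1$ kernels it is the known two-band equation. For larger kernels it determines the whole joint distribution, and for Volterra kernels it holds without any restriction on their size. Corollary \ref{cor:comm} removes the moment hypothesis from \cite[Theorem 7.3.3]{S1}.

Section \ref{sec:bands} extends the scalar subordination formula of \cite{BBGS} from two bands to any number of bands. Theorem \ref{thm:bands} holds for all non-real spectral parameters and for self-adjoint operators that need be neither bounded nor commuting.

Section \ref{sec:sums} treats spectral distributions. As observed in \cite{S3}, the existing linearization does not handle a single polynomial in left and right operators. Theorem \ref{thm:poly} gives the Fourier transform of $p+q$ for any polynomial $p$ in the left operators and any polynomial $q$ in the right operators. Theorem \ref{thm:sum} gives the Cauchy transform of $T_1+T_2+S_1+S_2$ on the entire upper half-plane in terms of bounded operators. We do not obtain such a formula for polynomials whose monomials mix left and right letters, although the transform encodes all of their moments.

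\section{Background on Bi-Free Cumulants and Subordination}\label{sec:back}

This section fixes notation and states the results that we quote.

\subsection{Bi-Free Cumulants}

Let $(\A,E,\varepsilon)$ be a $B$-$B$-non-commutative probability space as in \cite{CNS2}. Thus $b\mapsto L_b$ and $b\mapsto R_b$ are commuting unital embeddings of $B$ and $B^{\mathrm{op}}$ in $\A$, and $E:\A\to B$ is unital and linear with $E(L_{b}R_{b'}Z)=bE(Z)b'$ and $E(ZL_b)=E(ZR_b)$. The left algebra $\A_\ell$ is the commutant of the $R_b$, and the right algebra $\A_r$ is the commutant of the $L_b$. We assume that $\A$ and $B$ are Banach algebras and that $E$, $L$, and $R$ are bounded. When $B=\bC$ we write $\varphi$ for $E$.

Given $\chi:\{1,\dots,n\}\to\{\ell,r\}$, the order $\prec_\chi$ lists the left indices increasingly and then the right indices decreasingly. The partitions that are non-crossing for this order form $BNC(\chi)$. For $Z_j\in\A_{\chi(j)}$, the cumulants $\kappa_\pi(Z_1,\dots,Z_n)\in B$ satisfy
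\[
E(Z_1\cdots Z_n)=\sum_{\pi\in BNC(\chi)}\kappa_\pi(Z_1,\dots,Z_n).
\]
We write $\kappa_\chi$ when $\pi$ has one block. We use three facts from \cite{CNS2}.
\begin{enumerate}
\item[(F1)] Cumulants are bi-multiplicative \cite[Definition 4.2.1, Theorem 6.2.1]{CNS2}. In particular, let $V$ be a $\prec_\chi$-interval that is a union of blocks of $\pi$, and let $\beta=\kappa_{\pi|_V}$. If $V$ is an initial interval, then $\kappa_\pi=\beta\kappa_{\pi|_{V^c}}$. Moreover, $\kappa_\pi$ equals $\kappa_{\pi|_{V^c}}$ with one entry modified as follows. If $V$ is followed by a left entry $Z$, use $L_\beta Z$. If $V$ is preceded by a right entry $Z'$, use $R_\beta Z'$. If $V$ lies between a left entry $Z$ and a right entry $Z'$, use either $ZL_\beta$ or $Z'R_\beta$.
\item[(F2)] A cumulant of order at least two with a left entry $L_b$ vanishes \cite[Proposition 6.4.1]{CNS2}.
\item[(F3)] Pairs of $B$-faces $(C_1,D_1)$ and $(C_2,D_2)$ are bi-free over $B$ if and only if every $\kappa_\chi$ with entries from both pairs vanishes \cite[Theorem 8.1.1]{CNS2}.
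\end{enumerate}
Both $|BNC(\chi)|$ and the M\"obius function of $BNC(\chi)$ are at most $4^n$ in modulus. Hence there is a constant $\gamma$ such that
\begin{equation}\label{eq:bound}
\sum_{\pi\in BNC(\chi)}\|\kappa_\pi(Z_1,\dots,Z_n)\|\leq\gamma^n\|Z_1\|\cdots\|Z_n\|.
\end{equation}

\subsection{Free Subordination}

For a probability measure $\mu$ on $\bR$, let $G_\mu(\zeta)=\int(\zeta-x)^{-1}d\mu(x)$ and $F_\mu=1/G_\mu$. We write $G_T$ and $F_T$ when $\mu$ is the distribution of $T$. By \cite{Bi,BB}, for any $\mu_1$ and $\mu_2$ there are holomorphic maps $\omega_1,\omega_2:\bC^+\to\bC^+$ such that $\Im\omega_k(\zeta)\geq\Im\zeta$, $\omega_k(iy)/iy\to1$ as $y\to\infty$, and
\begin{equation}\label{eq:freesub}
F_{\mu_1\boxplus\mu_2}(\zeta)=F_{\mu_1}(\omega_1(\zeta))=F_{\mu_2}(\omega_2(\zeta))=\omega_1(\zeta)+\omega_2(\zeta)-\zeta.
\end{equation}
We extend them to $\bC^-$ by reflection. The last two equations have only one solution $(\omega_1(\zeta),\omega_2(\zeta))$ in $\bC^+\times\bC^+$, because they exhibit $\omega_1(\zeta)$ as a fixed point of a holomorphic self-map of $\bC^+$ other than the identity. If $\mu_1$ and $\mu_2$ have compact support, then $\omega_k(\zeta)-\zeta$ is holomorphic at $\infty$, and $\omega_k=F_{\nu_k}$ for a compactly supported probability measure $\nu_k$ (see \cite[Proposition 5.2]{BV}).

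\section{The Full $R$-Transform}\label{sec:R}

This section defines time-ordered moment and cumulant series and proves the equation relating them.

\subsection{Time-Ordered Series}

\begin{defn}
Fix $\tau\geq0$ and $d\geq1$, and order $I=[0,\tau]\times\{1,\dots,d\}$ lexicographically. For $s=(x,j)\in I$, let $\mu_s$ be the sum of the unit point masses at $(x,1),\dots,(x,j)$ and Lebesgue measure on $[0,x)\times\{1,\dots,d\}$. All $B$-valued functions below are Borel with separable range. Let $\X$ be the Banach space of bounded functions $f:I\times I\to B$.

A \emph{kernel} is a function $a:I\times I\to B$ with $\sup_s\int\|a(s,s')\|\,d\mu_s(s')<\infty$. A \emph{left} kernel $a$ and a \emph{right} kernel $b$ act on $\X$ by
\[
(af)(s,t)=\int a(s,s')f(s',t)\,d\mu_s(s'),\qquad (bf)(s,t)=\int f(s,t')b(t,t')\,d\mu_t(t').
\]
\end{defn}

We identify kernels with these operators. The left kernels form a unital algebra, so do the right kernels, and the two algebras commute. Two cases are basic. In \emph{discrete time}, $\tau=0$ and kernels are lower triangular $d\times d$ matrices over $B$. In \emph{continuous time}, $d=1$, and kernels vanishing on the diagonal are Volterra operators on $[0,\tau]$.

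\begin{defn}\label{def:series}
Let $T:I\to\A_\ell$ and $S:I\to\A_r$ be Borel functions taking finitely many values, for instance constants. Let $a$ be a left kernel, $b$ a right kernel, and $f\in\X$. Given $s=s_0\geq\dots\geq s_n$ and $t=t_0\geq\dots\geq t_m$, put
\[
X_i=L_{a(s_{i-1},s_i)}T(s_i),\qquad Y_j=R_{b(t_{j-1},t_j)}S(t_j),\qquad c=f(s_n,t_m).
\]
Let $(Z_1,\dots,Z_{n+m})$ be the shuffle of $(X_1,\dots,X_n)$ and $(Y_1,\dots,Y_m)$ in which $X_i$ precedes $Y_j$ exactly when $s_i\geq t_j$. Let $\chi$ be its left-right pattern. The \emph{time-ordered moment series} is
\[
(M_{T,S}(a,b)f)(s,t)=\sum_{n,m\geq0}\int E(Z_1\cdots Z_{n+m}L_c),
\]
where the integral is iterated, with $s_i$ integrated against $\mu_{s_{i-1}}$ and $t_j$ against $\mu_{t_{j-1}}$.

The \emph{time-ordered cumulant series} $C_{T,S}(a,b)$ is defined in the same way with integrand $\kappa_\chi(Z_1,\dots,Z_{n+m}\tilde c)$. Here $\tilde c$ is $L_c$ or $R_c$ according to the side of the last entry, and the term $n=m=0$ is $f(s,t)$. The \emph{full $R$-transform} is $R_{T,S}=C_{T,S}-1$.

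The terms with $m=0$ form the left kernels $M_T(a)$ and $C_T(a)$. Those with $n=0$ form the right kernels $M_S(b)$ and $C_S(b)$. The terms of $C_{T,S}$ with $n,m\geq1$ form $K_{T,S}$, so that $C_{T,S}=C_T+C_S-1+K_{T,S}$.
\end{defn}

To discuss convergence, consider a weight $h(x,j)=e^{\rho x}\theta^j$ with $\rho>0$ and $\theta\geq1$, and let
\[
\|a\|_h=\sup_s\frac1{h(s)}\int\|a(s,s')\|h(s')\,d\mu_s(s').
\]
This norm is submultiplicative. Give $\X$ the equivalent norm $\sup\|f(s,t)\|/(h(s)h(t))$. By \eqref{eq:bound}, the $(n,m)$ term of each series has norm at most $\gamma_1^{n+m+1}\|a\|_h^n\|b\|_h^m$, even after moments are expanded into cumulants and norms are taken termwise. The constant $\gamma_1$ depends only on the space and on bounds for $T$ and $S$.

We call finitely many kernels \emph{small} if they all satisfy $\|\cdot\|_h<\delta$ for a common weight $h$. Here $\delta>0$ depends only on $\gamma_1$. For small kernels the series converge absolutely and are within $O(\delta)$ of the identity, hence invertible. We take $\delta$ so small that this also applies to the kernels of norm $O(\delta)$ constructed below.

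\begin{rem}\label{rem:small}
If $\|a(s,s')\|\leq A$ everywhere, then
\[
\|a\|_h\leq\sup_s\|a(s,s)\|+Ad(\theta^{-1}+\theta^d\rho^{-1}).
\]
Choosing first $\theta$ and then $\rho$ large shows that \emph{any finite collection of bounded kernels vanishing on the diagonal is small}. For such kernels the results of this section carry no size restriction.
\end{rem}

\subsection{The Functional Equation}

\begin{thm}\label{thm:main}
Let $a$ and $b$ be small, and let $\hat a=M_T(a)a$ and $\hat b=M_S(b)b$. Then $M_T(a)=C_T(\hat a)$, $M_S(b)=C_S(\hat b)$, and
\begin{equation}\label{eq:main}
M_T(a)+M_S(b)=M_T(a)M_S(b)M_{T,S}(a,b)^{-1}+C_{T,S}(\hat a,\hat b).
\end{equation}
Equivalently,
\begin{equation}\label{eq:ladder}
M_{T,S}(a,b)=M_T(a)M_S(b)+K_{T,S}(\hat a,\hat b)M_{T,S}(a,b).
\end{equation}
The map $a\mapsto\hat a$ has inverse $a\mapsto C_T(a)^{-1}a$, and likewise on the right. Consequently
\begin{equation}\label{eq:R}
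R_{T,S}(a,b)=C_T(a)+C_S(b)-1-C_T(a)C_S(b)\,M_{T,S}\big(C_T(a)^{-1}a,\,C_S(b)^{-1}b\big)^{-1}.
\end{equation}
\end{thm}

\begin{rem}
If $I$ is a single point, then every $X_i$ precedes every $Y_j$. In that case Theorem \ref{thm:main} is \cite[Theorem 5.6]{S2}. If also $B=\bC$, then \eqref{eq:main} is \cite[Theorem 7.2.4]{S1} and \eqref{eq:R} is \cite[Theorem 2.4]{V2016}. When $B=\bC$ and $\A$ carries no norm, the proof below gives the same identities as formal series graded by the degrees in $a$ and $b$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{eq:ladder}. Fix $n$, $m$, and all of the times. Expand $E(Z_1\cdots Z_{n+m}L_c)$ into cumulants, treating $L_c$ as a final left entry. In the order $\prec_\chi$ the entries read
\[
X_1,\dots,X_n,\ L_c,\ Y_m,\dots,Y_1.
\]
By (F1) and (F2), only partitions in which $L_c$ is a singleton contribute. Call a block \emph{mixed} if it contains both an $X_i$ and a $Y_j$. The partitions without a mixed block contribute
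\[
E(X_1\cdots X_nL_c)E(Y_1\cdots Y_m)=E(X_1\cdots X_n)\,c\,E(Y_1\cdots Y_m).
\]
After integration and summation this gives $M_T(a)M_S(b)f$.

In any other partition the mixed blocks are nested. Let
\[
V=\{X_{i_1},\dots,X_{i_p},Y_{j_1},\dots,Y_{j_q}\}
\]
be the outermost one, with increasing indices, and put $i_0=j_0=0$. The remaining entries fall into the \emph{left gaps} $\{X_i:i_{k-1}<i<i_k\}$, the \emph{right gaps} $\{Y_j:j_{l-1}<j<j_l\}$, and the \emph{core}. The core consists of $L_c$, the $X_i$ with $i>i_p$, and the $Y_j$ with $j>j_q$. Every other block lies in a single gap or in the core. Indeed, the only alternative allowed by non-crossing is a block meeting both the first left gap and the first right gap, and such a block would be mixed and outside $V$. Conversely, any choice of bi-non-crossing partitions of the gaps and the core gives a partition with outermost mixed block $V$.

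Sum over these choices. Let $\alpha_k$, $\beta_l$, and $c'$ be the moments of the $k$th left gap, the $l$th right gap, and the core, where an empty gap has moment $1$. By (F1), the sum is the single cumulant with entries $L_{\alpha_k}X_{i_k}$ and $R_{\beta_l}Y_{j_l}$, taken in their original order, with the last entry multiplied by $\widetilde{c'}$.

The relative position of a left and a right entry depends only on their own times. Hence the shuffle of $V$ is the one that Definition \ref{def:series} assigns to the times of $V$, and the same is true of the core. The times in a gap therefore affect only the moment of that gap and the kernel factor that follows it. Integrating over the $k$th left gap and summing over its length replaces $\alpha_k\,a(s_{i_k-1},s_{i_k})$ by $\hat a(s_{i_{k-1}},s_{i_k})$. The right gaps produce $\hat b$ in the same way. Integrating and summing over the core replaces $c'$ by $(M_{T,S}(a,b)f)(s_{i_p},t_{j_q})$. What remains is the $(p,q)$ term of $K_{T,S}(\hat a,\hat b)M_{T,S}(a,b)f$. Absolute convergence justifies the rearrangement, so \eqref{eq:ladder} holds.

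For $m=0$, apply the same decomposition to the block containing $X_n$. There are then only left gaps, and we obtain $M_T(a)=C_T(\hat a)$. Symmetrically, $M_S(b)=C_S(\hat b)$. Thus
\[
C_{T,S}(\hat a,\hat b)=M_T(a)+M_S(b)-1+K_{T,S}(\hat a,\hat b),
\]
which makes \eqref{eq:main} and \eqref{eq:ladder} equivalent.

We have shown that $C_T(\hat a)^{-1}\hat a=a$. Conversely, let $e$ be small and put $a=C_T(e)^{-1}e$. Both $x=C_T(e)$ and $x=M_T(a)$ solve $x=C_T(xa)$ in the ball $\|x-1\|_h\leq1$. Since $C_T$ is Lipschitz near $0$ and $\|a\|_h=O(\delta)$, the map $x\mapsto C_T(xa)$ is a strict contraction on this ball. Hence $M_T(a)=C_T(e)$ and $\hat a=e$. Substitution in \eqref{eq:main} gives \eqref{eq:R}.
\end{proof}

\subsection{Additivity and Subordination}

In this subsection $(C_1,D_1)$ and $(C_2,D_2)$ are pairs of $B$-faces. The functions $T_k$ and $S_k$ take values in $C_k$ and $D_k$ respectively, and $T=T_1+T_2$, $S=S_1+S_2$.

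\begin{prop}\label{prop:full}
The transform $R_{T,S}$, taken in discrete time for all $d$, determines every joint cumulant and hence every joint moment. The two pairs of faces are bi-free over $B$ if and only if
\[
R_{T,S}=R_{T_1,S_1}+R_{T_2,S_2}
\]
for all choices of $I$, $T_k$, and $S_k$.
\end{prop}

\begin{proof}
Given a list $Z_1,\dots,Z_n$ with pattern $\chi$, take $d=n+1$. Place $Z_j$ at time $d-j$, as the value of $T$ or $S$ according to its side. Let $a$ have an entry $1$ leading from $d$ to the time of the first left entry, an entry $1$ leading from the time of each left entry to that of the next, and zeros elsewhere. Define $b$ similarly. These kernels are small by Remark \ref{rem:small}. Let $f$ be the indicator of the pair formed by the last left and last right times, using $d$ if a side is absent. Then
\[
(R_{T,S}(a,b)f)(d,d)=\kappa_\chi(Z_1,\dots,Z_n).
\]
The same works for constant $T$ and $S$, and replacing the entries $1$ of $a$, $b$, and $f$ by elements of $B$ inserts arbitrary coefficients. This proves the first claim.

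Bi-freeness implies additivity by (F3). Conversely, suppose each $Z_j$ belongs to one of the two pairs and both pairs occur. At the time of $Z_j$, give the function from the other pair the value $0$. The corresponding entries of $R_{T_1,S_1}$ and $R_{T_2,S_2}$ vanish. Additivity then gives $\kappa_\chi(Z_1,\dots,Z_n)=0$, and (F3) applies.
\end{proof}

The subordination formula is best stated for the \emph{reduced moment series}
\[
\N_{T,S}(a,b)=M_{T,S}(a,b)M_T(a)^{-1}M_S(b)^{-1}-1.
\]

\begin{thm}\label{thm:sub}
Suppose the two pairs are bi-free over $B$, and let $a$ and $b$ be small. Put $a_k=C_{T_k}(\hat a)^{-1}\hat a$ and $b_k=C_{S_k}(\hat b)^{-1}\hat b$. These kernels are characterized among small kernels by
\begin{equation}\label{eq:marginal}
M_{T_k}(a_k)a_k=M_T(a)a,\qquad M_{S_k}(b_k)b_k=M_S(b)b.
\end{equation}
If $\N_k=\N_{T_k,S_k}(a_k,b_k)$, then
\begin{equation}\label{eq:sub}
M_{T,S}(a,b)=(1+\N_2)(1-\N_1\N_2)^{-1}(1+\N_1)M_T(a)M_S(b),
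\end{equation}
and the Neumann series for the inverse converges. Moreover, with $K_k=K_{T_k,S_k}(\hat a,\hat b)$,
\begin{equation}\label{eq:inverse}
(1-\N_1\N_2)^{-1}=1+K_1(1-K_1-K_2)^{-1}K_2.
\end{equation}
\end{thm}

\begin{proof}
The characterization \eqref{eq:marginal} is part of Theorem \ref{thm:main}. By (F3), $K=K_{T,S}(\hat a,\hat b)$ equals $K_1+K_2$. Applying \eqref{eq:ladder} to each of the three pairs gives
\[
1+\N_{T,S}(a,b)=(1-K)^{-1},\qquad 1+\N_k=(1-K_k)^{-1}.
\]
In particular $\N_k$ has norm $O(\delta)$, and
\[
(1-K_1)(1-\N_1\N_2)(1-K_2)=(1-K_1)(1-K_2)-K_1K_2=1-K.
\]
Hence $(1-\N_1\N_2)^{-1}=(1-K_2)(1-K)^{-1}(1-K_1)$, which gives \eqref{eq:sub}. Writing $1-K_2=(1-K)+K_1$ and $1-K_1=(1-K)+K_2$ and expanding gives \eqref{eq:inverse}.
\end{proof}

Note that $a_k$ depends only on the left marginals and $b_k$ only on the right marginals, so both are computed within free probability. Given these kernels, $\N_k$ involves only the $k$th pair.

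\subsection{The Commutative Moment Series}

Let $B=\bC$ and let $T,S\in\A$ be arbitrary. For $z,w\in\bC$, define
\begin{equation}\label{eq:Phi}
\Phi(s,t)=\begin{cases}\varphi\big(e^{(s-t)zT}e^{t(zT+wS)}\big)&\text{if }s\geq t\geq0,\\ \varphi\big(e^{(t-s)wS}e^{s(zT+wS)}\big)&\text{if }t\geq s\geq0.\end{cases}
\end{equation}
The commutative moment series of \cite{S1} is
\[
M^c_{T,S}(z,w)=\varphi((1-zT-wS)^{-1})=\int_0^\infty e^{-t}\Phi(t,t)\,dt
\]
for $z$ and $w$ near $0$. Write $\kappa_\chi(T,S)$ for the cumulant with $T$ in the left positions and $S$ in the right positions.

\begin{cor}\label{cor:comm}
Let $u(x)=z\varphi(e^{xzT})$ and $v(x)=w\varphi(e^{xwS})$. For all $z,w\in\bC$, the function $\Phi$ is the unique locally bounded solution of
\[
\Phi(s,t)=\varphi(e^{szT})\varphi(e^{twS})+\sum_{n,m\geq1}\int\kappa_\chi(T,S)\prod_{i=1}^nu(s_{i-1}-s_i)\prod_{j=1}^mv(t_{j-1}-t_j)\,\Phi(s_n,t_m).
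\]
The integral is over $s=s_0>\dots>s_n>0$ and $t=t_0>\dots>t_m>0$, and $\chi$ is the pattern determined by these times.
\end{cor}

\begin{proof}
Work in continuous time on any interval $[0,\tau]$. Let $a$ and $b$ equal $z$ and $w$ below the diagonal and $0$ on it. Then $M_{T,S}(a,b)1$ is the Dyson series of \eqref{eq:Phi}. Also $\hat a(s,s')=u(s-s')$ and $\hat b(t,t')=v(t-t')$. By Remark \ref{rem:small}, equation \eqref{eq:ladder} applies and $1-K_{T,S}(\hat a,\hat b)$ is invertible.
\end{proof}

If $\varphi(T^n)=\varphi(S^n)=0$ for all $n\geq1$, then $u=z$ and $v=w$. The equation then reduces to the recursion from which \cite[Theorem 7.3.3]{S1} is derived.

\section{Green's Functions with Arbitrarily Many Bands}\label{sec:bands}

This section makes Theorem \ref{thm:sub} global in discrete time and removes the boundedness assumption.

\subsection{The Subordination Formula}

\begin{defn}
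Let $T$ and $S$ be self-adjoint operators, possibly unbounded, on a Hilbert space with vector state $\varphi$. Let $z,w\in M_d(\bC)$ be lower triangular, with diagonal entries in the resolvent sets of $T$ and $S$ respectively. The \emph{Green's function} $G_{T,S}(z,w)\in M_d(\bC)\otimes M_d(\bC)$ has $((s,t),(s',t'))$ entry
\[
\sum(-1)^{p+q}\,z_{s_0s_1}\cdots z_{s_{p-1}s_p}\,w_{t_0t_1}\cdots w_{t_{q-1}t_q}\,\varphi(U_dW_d\cdots U_1W_1).
\]
The sum is over all chains $s=s_0>\dots>s_p=s'$ and $t=t_0>\dots>t_q=t'$. Here $U_j=(z_{jj}-T)^{-1}$ if $j$ belongs to the first chain and $U_j=1$ otherwise. Likewise, $W_j=(w_{jj}-S)^{-1}$ if $j$ belongs to the second chain and $W_j=1$ otherwise.
\end{defn}

For example, if $z$ and $w$ are bidiagonal with subdiagonal entries $-1$, then the $((d,d),(1,1))$ entry is
\[
\varphi\big((z_{dd}-T)^{-1}(w_{dd}-S)^{-1}\cdots(z_{11}-T)^{-1}(w_{11}-S)^{-1}\big).
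\]

For $k=1,2$, let $T_k$ and $S_k$ be arbitrary self-adjoint operators on a Hilbert space $H_k=\bC\xi_k\oplus H_k^\circ$, where $\xi_k$ is a unit vector. Let $(H,\xi)$ be the reduced free product, with left and right representations $\lambda_k$ and $\rho_k$. Every two bi-free pairs of self-adjoint elements in a C$^*$-probability space have the joint distribution of such a model \cite{V2014}. Let $\omega_k$ be the subordination functions for the distributions of $T_1,T_2$, and let $\omega_k'$ be those for $S_1,S_2$. Scalar functions are applied to matrices by the holomorphic functional calculus.

\begin{thm}\label{thm:bands}
The operators $\lambda_1(T_1)+\lambda_2(T_2)$ and $\rho_1(S_1)+\rho_2(S_2)$ are essentially self-adjoint. Let $T$ and $S$ be their closures. For any $d\geq1$ and any lower triangular $z,w\in M_d(\bC)$ without real eigenvalues, put
\[
G_0=G_T(z)\otimes G_S(w),\qquad \N_k=G_{T_k,S_k}\big(\omega_k(z),\omega'_k(w)\big)G_0^{-1}-1.
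\]
Then $\N_1\N_2$ has spectral radius less than $1$, and
\begin{equation}\label{eq:bands}
G_{T,S}(z,w)=(1+\N_2)(1-\N_1\N_2)^{-1}(1+\N_1)G_0.
\end{equation}
\end{thm}

For $d=1$, equation \eqref{eq:bands} is a rearrangement of \cite[Equation (4)]{BBGS}.

\subsection{Proof of the Formula}

For $\zeta\notin\bR$, let $F=\omega_1(\zeta)+\omega_2(\zeta)-\zeta$ and
\[
u_k(\zeta)=F\,(\omega_k(\zeta)-T_k)^{-1}\xi_k-\xi_k.
\]
By \eqref{eq:freesub}, $u_k(\zeta)\in H_k^\circ$. The resolvent identity gives
\begin{equation}\label{eq:u}
\|u_k(\zeta)\|^2=\frac{\Im F}{\Im\omega_k(\zeta)}-1=\frac{\Im\omega_{3-k}(\zeta)-\Im\zeta}{\Im\omega_k(\zeta)},\qquad\text{so}\qquad\|u_1(\zeta)\|\,\|u_2(\zeta)\|<1.
\end{equation}
Define $u_k'(\zeta)$ in the same way from $S_k$ and $\omega_k'$.

The next lemma is classical in the tracial setting \cite{BV}. We include a proof because $\xi$ need not be cyclic for the left operators here.

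\begin{lem}\label{lem:esa}
Let $A_k=\lambda_k(T_k)$. The operator $A_1+A_2$ is essentially self-adjoint on $\mathcal D=D(A_1)\cap D(A_2)$, and its closure has Cauchy transform $1/F$.
\end{lem}

\begin{proof}
Fix $\zeta\notin\bR$ and suppress it from the notation. Recall that $H=H_k\otimes H(k)$ and $A_k=T_k\otimes1$, where $H(k)$ is spanned by $\xi$ and the tensors not beginning in $H_k^\circ$. Note that $(\omega_k-T_k)(\xi_k+u_k)=F\xi_k$.

Let $x_k$ be the sum of all alternating tensors in $u_1$ and $u_2$ that begin with $u_k$. It converges by \eqref{eq:u}. The vector $x=\xi+x_1+x_2$ equals $(\xi_k+u_k)\otimes(\xi+x_{3-k})$ for each $k$. Thus $x\in\mathcal D$ and $(\omega_k-A_k)x=F(\xi+x_{3-k})$. Adding these two equations gives $(\zeta-A_1-A_2)x=F\xi$.

Next let $y\in D(T_1)\cap H_1^\circ$, let $v\in H(1)$ be $\xi$ or an elementary tensor, and put
\[
x=y\otimes v+u_2\otimes y\otimes v+u_1\otimes u_2\otimes y\otimes v+\cdots.
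\]
Write $x=x_1+x_2$, where $x_k$ now collects the terms beginning in $H_k^\circ$. Then
\[
x=y\otimes v+(\xi_1+u_1)\otimes x_2=(\xi_2+u_2)\otimes x_1.
\]
Hence $x\in\mathcal D$, and adding as before gives
\[
(\zeta-A_1-A_2)x=((\omega_1-T_1)y)\otimes v.
\]
Given $e\in H_1^\circ$, we may take $y=(\omega_1-T_1)^{-1}(e+\alpha\xi_1)$ with $\alpha$ chosen so that $y\perp\xi_1$. This is possible because $G_{T_1}(\omega_1)\neq0$. Thus $e\otimes v+\alpha v$ is in the range of $\zeta-A_1-A_2$. The same holds with the indices exchanged. By induction on length, the range contains every elementary tensor and is dense.

Finally, $u_k(i\eta)\to0$ as $\eta\to\infty$ by \eqref{eq:u}. The vectors constructed above then tend to $\xi$ and to $y\otimes v$, so $\mathcal D$ is dense. Essential self-adjointness follows, and the first computation gives the Cauchy transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bands}]
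Lemma \ref{lem:esa} and its mirror image give the first assertion. The matrices $\N_k$ are lower triangular for the lexicographic order on pairs. With $\zeta=z_{ss}$ and $\zeta'=w_{tt}$, the diagonal entry of $\N_k$ at $(s,t)$ is
\[
\langle u_k'(\zeta'),u_k(\bar\zeta)\rangle\ \text{ if }s\geq t,\qquad\langle u_k(\zeta),u'_k(\overline{\zeta'})\rangle\ \text{ if }s<t.
\]
By Cauchy--Schwarz and \eqref{eq:u}, every eigenvalue of $\N_1\N_2$ has modulus less than $1$.

\emph{Case 1: The operators are bounded.} For $z$ and $w$ near a large multiple of the identity,
\begin{equation}\label{eq:GM}
G_{T,S}(z,w)=M_{T,S}(z^{-1},w^{-1})\,(z^{-1}\otimes w^{-1}).
\end{equation}
To see this, let $\Delta=\operatorname{diag}(x_1,\dots,x_d)$ have commuting indeterminate entries. Then $\sum_n(z^{-1}\Delta)^nz^{-1}=(z-\Delta)^{-1}$, and the entries of this triangular inverse are sums over chains of products of the $(z_{jj}-x_j)^{-1}$. Tensor this identity with its analogue for $w$ in indeterminates $y_j$. Replacing each monomial $\prod_jx_j^{n_j}y_j^{m_j}$ by $\varphi(T^{n_d}S^{m_d}\cdots T^{n_1}S^{m_1})$ gives \eqref{eq:GM}.

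Also $M_T(z^{-1})z^{-1}=G_T(z)$. By \eqref{eq:freesub}, the kernels $a_k=\omega_k(z)^{-1}$ and $b_k=\omega_k'(w)^{-1}$ therefore satisfy \eqref{eq:marginal} for $a=z^{-1}$ and $b=w^{-1}$. Applying \eqref{eq:GM} to each pair turns \eqref{eq:sub} into \eqref{eq:bands} for these $z$ and $w$.

For large $r$, the set $\Omega=(\bC\setminus\bR)\cup\{|\zeta|>r\}$ is connected. The functions $G_{T,S}$, $G_0$, and $\N_k$ are holomorphic on the connected set of triangular pairs with diagonal entries in $\Omega$. After multiplication by $\det(1-\N_1\N_2)$, equation \eqref{eq:bands} is an identity between holomorphic functions, so it holds throughout that set. The determinant is non-zero when the eigenvalues of $z$ and $w$ are non-real. This proves Case 1.

\emph{Case 2: The general case.} Replace $T_k$ by $T_k^{(n)}=T_k1_{[-n,n]}(T_k)$, and truncate $S_k$ likewise. The resulting sums $T^{(n)}$ converge to $T$ on the core $\mathcal D$, and hence in the strong resolvent sense \cite[Theorem VIII.25]{RS}. The same holds for $S^{(n)}$, $T_k^{(n)}$, and $S_k^{(n)}$.

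For $\zeta\in\bC^+$ we have $\Im\omega_k^{(n)}(\zeta)\geq\Im\zeta$ and
\[
G_{T_k^{(n)}}(\omega_k^{(n)}(\zeta))=G_{T^{(n)}}(\zeta)\longrightarrow G_T(\zeta)\neq0.
\]
The distributions of the $T_k^{(n)}$ are tight, so the sequence $\omega_k^{(n)}(\zeta)$ is bounded. Any limit point of $(\omega_1^{(n)}(\zeta),\omega_2^{(n)}(\zeta))$ solves the last two equations in \eqref{eq:freesub}. By uniqueness $\omega_k^{(n)}\to\omega_k$ pointwise, and by Montel's theorem the convergence is locally uniform. The same holds on the right.

Every entry of a Green's function is a finite combination of expectations of products of resolvents. Hence all the matrices in \eqref{eq:bands} converge. Since the limiting $1-\N_1\N_2$ is invertible, the identity passes to the limit.
\end{proof}

\section{Sums of Left and Right Operators}\label{sec:sums}

This section applies the transform to spectral distributions. Throughout, $(\A,\varphi)$ is a C$^*$-probability space, and $\varphi$ need not be faithful or tracial.

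\subsection{A Left Polynomial Plus a Right Polynomial}

Let $(C_1,D_1)$ and $(C_2,D_2)$ be bi-free. Let $p$ be a polynomial in elements of $C_1\cup C_2$, and let $q$ be a polynomial in elements of $D_1\cup D_2$. In the spirit of the linearization of \cite{BMS}, we use the discrete coordinate of $I$ to spell out monomials. For $d$ large enough, write
\[
p=\sum_\alpha c_\alpha\,T(j_\alpha^+)T(j_\alpha^+-1)\cdots T(j_\alpha^-).
\]
Here the intervals $[j^-_\alpha,j^+_\alpha]$ are disjoint subsets of $\{2,\dots,d\}$, each $T(j)$ lies in $C_1$ or $C_2$, and $T(j)=0$ for unused $j$. Then $T(x,j)=T(j)$ decomposes as $T_1+T_2$ with $T_k$ taking values in $C_k$.

Call the index $1$ and the indices $j_\alpha^-$ \emph{terminal}. Define a left kernel by
\begin{align*}
a\big((x,j),(x,j-1)\big)&=1&&\text{if }j_\alpha^-<j\leq j_\alpha^+\text{ for some }\alpha,\\
a\big((x,j),(x',j_\alpha^+)\big)&=-ic_\alpha&&\text{if $j$ is terminal and }x'<x,
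\end{align*}
with all other values $0$. Construct $S=S_1+S_2$ and $b$ from $q$ in the same way. Let $f(s,t)$ be $1$ if the indices of $s$ and $t$ are terminal for $p$ and $q$ respectively, and $0$ otherwise.

\begin{thm}\label{thm:poly}
With $\N_1$ and $\N_2$ as in Theorem \ref{thm:sub}, for every $\tau\geq0$ and $0\leq t\leq\tau$,
\[
\varphi\big(e^{-it(p+q)}\big)=\sum_{n\geq0}\Big[(1+\N_2)(\N_1\N_2)^n(1+\N_1)M_T(a)M_S(b)f\Big]\big((t,1),(t,1)\big).
\]
In particular, this formula determines the spectral distribution of $p+q$ when it is self-adjoint.
\end{thm}

\begin{proof}
A sequence of steps of $a$ from $(t,1)$ to a terminal index spells out a sequence of monomials of $-ip$ at decreasing real times. Similarly, $b$ spells out monomials of $-iq$. A left and a right monomial have the same real time only on a null set. Hence $(M_{T,S}(a,b)f)((t,1),(t,1))$ is the Dyson series of $\varphi(e^{-it(p+q)})$. The kernels are bounded and vanish on the diagonal, so Theorem \ref{thm:sub} applies by Remark \ref{rem:small}.
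\end{proof}

\subsection{The Cauchy Transform on the Upper Half-Plane}

Theorem \ref{thm:poly} gives no control of its operators as $\tau\to\infty$. For linear $p$ and $q$ we now obtain such control, together with explicit subordinate kernels.

We work in continuous time on $[0,\infty)$. The operators on the various intervals $[0,\tau]$ are compatible, so they act on locally bounded Borel functions on $[0,\infty)^2$. Call such an operator \emph{tempered} if, for every $\epsilon>0$, it is bounded for the norm $\sup_{s,t}e^{-\epsilon(s+t)}|f(s,t)|$. The tempered operators form an algebra. For a compactly supported probability measure $\nu$, let
\[
V_\nu(s,s')=-i\int e^{-i(s-s')x}\,d\nu(x)\quad\text{for }s'<s,\qquad V_\nu(s,s)=0.
\]

\begin{thm}\label{thm:sum}
Let $(T_1,S_1)$ and $(T_2,S_2)$ be bi-free pairs of self-adjoint elements, and let $T=T_1+T_2$ and $S=S_1+S_2$. Write the left and right subordination functions as $\omega_k=F_{\nu_k}$ and $\omega_k'=F_{\nu_k'}$, and put
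\[
\N_k=\N_{T_k,S_k}(V_{\nu_k},V_{\nu_k'}),\qquad\Phi_0(s,t)=\varphi(e^{-isT})\varphi(e^{-itS}).
\]
Then $\N_1$, $\N_2$, and $(1-\N_1\N_2)^{-1}$ are tempered. The function
\[
\Phi=(1+\N_2)(1-\N_1\N_2)^{-1}(1+\N_1)\Phi_0
\]
satisfies $\Phi(t,t)=\varphi(e^{-it(T+S)})$ for $t\geq0$. Hence, for every $\zeta\in\bC^+$,
\[
G_{T+S}(\zeta)=-i\int_0^\infty e^{i\zeta t}\Phi(t,t)\,dt.
\]
\end{thm}

The proof requires the following estimate.

\begin{lem}\label{lem:temp}
Let $T$ and $S$ be self-adjoint, and let $\nu$ and $\nu'$ be compactly supported probability measures. Then $M_{T,S}(V_\nu,V_{\nu'})$, $M_T(V_\nu)^{\pm1}$, and $M_S(V_{\nu'})^{\pm1}$ are tempered.
\end{lem}

\begin{proof}
Represent $\A$ on a Hilbert space $H$ with $\varphi=\langle\,\cdot\,\xi,\xi\rangle$. On $H\otimes L^2(\nu)\otimes L^2(\nu')$, let $\tilde\xi=\xi\otimes1\otimes1$, $T'=T\otimes P\otimes1$, and $S'=S\otimes1\otimes P'$, where $P$ and $P'$ are the projections onto the constants. Let $Q$ and $Q'$ be multiplication by the coordinate in the second and third factors. Fix $s'<s$ and $t'<t$. Let $U(\cdot,\cdot)$ be the unitary propagator of the piecewise constant Hamiltonian
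\[
u\longmapsto1_{[s',s]}(u)(T'+Q)+1_{[t',t]}(u)(S'+Q').
\]
Expand $U$ as a Dyson series in $T'$ and $S'$, and use $Pe^{-iuQ}P=\big(\int e^{-iux}d\nu(x)\big)P$ and its analogue for $P'$. If $s'\geq t'$, this shows that the terms of $M_{T,S}(V_\nu,V_{\nu'})$ with $n,m\geq1$ sum to an integral operator whose kernel at $(s,t;s',t')$ is
\[
-\big\langle U(\max(s,t),s')\,T'\,U(s',t')\,S'\,\tilde\xi,\ \tilde\xi\big\rangle.
\]
If $s'<t'$, the roles of the two sides are exchanged. The kernel is therefore bounded by $\|T\|\|S\|$. In the same way, $M_T(V_\nu)-1$ and $M_S(V_{\nu'})-1$ have kernels bounded by $\|T\|$ and $\|S\|$. Volterra operators with bounded kernels are tempered, so the three moment series are tempered.

Let $\Pi$ be the projection onto $\xi^\perp$ and let $v=\Pi T\xi$. The Schur complement formula gives the identity of power series
\[
\Big(\sum_{n\geq0}\varphi(T^n)x^n\Big)^{-1}=1-\varphi(T)x-x^2\sum_{n\geq0}\langle(\Pi T\Pi)^nv,v\rangle x^n.
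\]
At $x=V_\nu$, the last sum is a multiple of a moment series of the self-adjoint operator $\Pi T\Pi$, so it is tempered. Since $V_\nu$ is tempered, so is $M_T(V_\nu)^{-1}$. The same argument applies to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $a=b=V_{\delta_0}$, which equals $-i$ below the diagonal. Abbreviate $M=M_{T,S}(a,b)$, $M_\ell=M_T(a)$, and $M_r=M_S(b)$.

Under the transform $g\mapsto\int_0^\infty e^{i\zeta s}g(s)\,ds$, the convolution kernel $V_\nu$ becomes $G_\nu(\zeta)$. For large $\Im\zeta$, the kernel $M_{T_k}(V_{\nu_k})V_{\nu_k}$ therefore becomes $G_{T_k}(\omega_k(\zeta))=G_T(\zeta)$, which is also the transform of $M_\ell a$. The same holds on the right. Thus $a_k=V_{\nu_k}$ and $b_k=V_{\nu_k'}$ satisfy \eqref{eq:marginal}. Since $M_\ell M_r1=\Phi_0$, equation \eqref{eq:sub} gives $\Phi=M1$. This is the function \eqref{eq:Phi} with $z=w=-i$, so the formulae for $\Phi(t,t)$ and $G_{T+S}$ follow. The operators $\N_k$ are tempered by Lemma \ref{lem:temp}.

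By \eqref{eq:inverse}, it remains to show that $K_1(1-K)^{-1}K_2$ is tempered, where $K=K_1+K_2$. We express this operator through three modifications of $M$:
\begin{itemize}
\item $M^{1\bullet}$ keeps the terms with $n\geq1$ and replaces $T$ by $T_1$ in $X_1$;
\item $M^{\bullet2}$ keeps the terms with $n\geq1$ and replaces $T$ by $T_2$ in $X_n$;
\item $M^{12}$ keeps the terms with $n\geq2$ and makes both replacements.
\end{itemize}
In any of these, fix the times of $X_1$, $X_n$, and $Y_m$ (if present), and sum and integrate over the other entries. By Dyson's expansion, the result is $\varphi$ of a product of unitaries and at most three of $T$, $T_1$, $T_2$, $S$. Hence each of the three operators, applied to $f$, is bounded at $(s,t)$ by a constant times
\[
\int_0^s(1+s-s')\Big(|f(s',t)|+\int_0^t|f(s',t')|\,dt'\Big)ds'.
\]
So all three are tempered.

By (F3), the cumulant expansion of $M$ is a sum over partitions whose blocks are each coloured $1$ or $2$. Replacing $T$ by $T_k$ in an entry forces the block of that entry to have colour $k$. Iterating \eqref{eq:ladder} gives $M=(1-K)^{-1}M_\ell M_r$, in which each mixed block of colour $k$, together with its gaps, contributes a factor $K_k$.

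Let $\eta_k$ be the part of $M_\ell$ coming from partitions whose first and last entries lie in the same block, of colour $k$. Splitting off the interval spanned by the first block gives
\[
\eta_kM_\ell=\sum_{n\geq1}\varphi(T_kT^{n-1})a^n.
\]
The right side has the bounded kernel $-i\varphi(T_ke^{-i(s-s')T})$. By Lemma \ref{lem:temp}, $\eta_k$ is tempered.

Consider the block of $X_1$, and suppose it has colour $1$. If it is not mixed, it spans an initial interval of left entries, which splits off as a factor $\eta_1$. If it is mixed, it is the outermost mixed block and its first left gap is empty. Its first kernel is then $a$ instead of $\hat a=M_\ell a$, so it contributes $M_\ell^{-1}K_1$. In $M^{12}$, the entry $X_n$ lies in a block of colour $2$, so in either case it belongs to the part that remains. Therefore
\[
M^{1\bullet}=(\eta_1+M_\ell^{-1}K_1)M,\qquad M^{12}=(\eta_1+M_\ell^{-1}K_1)M^{\bullet2}.
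\]
Similarly, a block of colour $2$ containing $X_n$ either spans a final interval of left entries, or is the innermost mixed block and has no left entries in its core. Therefore
\[
M^{\bullet2}=M\eta_2+(1-K)^{-1}K_2M_r.
\]
Combining the three identities gives
\[
K_1(1-K)^{-1}K_2=M_\ell\big(M^{12}-\eta_1M^{\bullet2}-M^{1\bullet}\eta_2+\eta_1M\eta_2\big)M_r^{-1}.
\]
Every operator on the right is tempered, which completes the proof.
\end{proof}

\subsection{Bi-Free Central Limit Distributions}

We finish with an example that neither transform of \cite{S1} covers.

\begin{exam}\label{ex:gauss}
Let $T$ and $S$ be left and right standard semicircular operators on a full Fock space with $\varphi(TS)=c$, where $|c|\leq1$. Then $\varphi(ST)=\bar c$, and all cumulants of order other than two vanish \cite[Theorem 7.4]{V2014}. The operators do not commute unless $c$ is real. The principal function of $T+iS$ was found in \cite{DN} using the rank-one commutator. We show directly that
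\begin{equation}\label{eq:bessel}
\varphi\big(e^{-it(T+S)}\big)=\sum_{n\geq1}(-1)^{n-1}n\Big(\sum_{k=0}^{n-1}c^k\bar c^{\,n-1-k}\Big)\frac{J_n(2t)^2}{t^2},
\end{equation}
where $J_n$ is the Bessel function.

Let $\sigma(x)=\varphi(e^{-ixT})=J_1(2x)/x$. Its $n$th convolution power on $[0,\infty)$ is $nJ_n(2x)/x$. For $z=w=-i$, Corollary \ref{cor:comm} reads
\[
\Phi(s,t)=\sigma(s)\sigma(t)-\int_0^s\!\!\int_0^t\sigma(s-s')\sigma(t-t')\,c(s'-t')\,\Phi(s',t')\,dt'ds',
\]
where $c(x)=c$ for $x\geq0$ and $c(x)=\bar c$ for $x<0$. Iterate this equation and put $s=t$. The $n$th term is $(-1)^{n-1}$ times the integral of
\[
\prod_{j=1}^n\sigma(x_j)\sigma(y_j)\prod_{j=1}^{n-1}c(D_j),\qquad D_j=\sum_{l\leq j}(x_l-y_l),
\]
over $x_j,y_j\geq0$ with $\sum x_j=\sum y_j=t$. Almost everywhere, $0,D_1,\dots,D_{n-1}$ are distinct. As in Spitzer's lemma \cite{Sp}, the $n$ cyclic shifts of the pairs $(x_j,y_j)$ then give each of the values $0,\dots,n-1$ exactly once for the number of positive $D_j$. We may therefore replace the second product by $\frac1n\sum_kc^k\bar c^{\,n-1-k}$. The remaining integral is $(nJ_n(2t)/t)^2$, which proves \eqref{eq:bessel}.
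\end{exam}

\begin{rem}
The commutative moment series of two bi-free pairs do not determine that of their sum, so no scalar formula in these series can replace Theorem \ref{thm:sum}. Indeed, \eqref{eq:bessel} gives
\[
\varphi((T+S)^4)=10+8(c+\bar c)+2(c^2+|c|^2+\bar c^{\,2}).
\]
The pairs with parameters $c=i$ and $c=-i$ have the same commutative moment series, since reversing words exchanges their moments. If two bi-free pairs have parameters $c_1$ and $c_2$, their sum divided by $\sqrt2$ has parameter $(c_1+c_2)/2$. The choices $(c_1,c_2)=(i,i)$ and $(i,-i)$ thus lead to the different fourth moments $8$ and $10$.
\end{rem}

\end{document}
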